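\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\Gal}{\mathrm{Gal}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{MRD codes of positive rate with maximum idealisers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Maximum rank-distance (MRD) codes in $\F_q^{n\times n}$ whose left and right idealisers are both isomorphic to $\F_{q^n}$ have been classified for $n\leq 9$, and when the exponents defining the code are small compared with $n$. We prove that such a code of size $q^{nk}$ is equivalent to a generalized Gabidulin code whenever $\min\{k,n-k\}\leq n/(108p^4)$, where $p$ is the largest prime factor of $n$. Nothing is assumed about $q$ or about the exponents. For lengths with bounded prime factors this is a classification at positive rate over every finite field. We also decide, for all $q$, $n$ and $3\leq k\leq n-3$, whether the code with exponents $0,1,\ldots,k-2,k$ is MRD. For $q=2$ this proves Carlet's conjecture on the sum-freedom of the multiplicative inverse function. The main tool is a construction of sparse linearized polynomials with many roots from plane curves with a point of high multiplicity.
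\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $q$ be a prime power. The \emph{rank distance} between two matrices $A,B\in\F_q^{n\times n}$ is the rank of $A-B$. Delsarte \cite{De} showed that a set $\cC\subseteq\F_q^{n\times n}$ of minimum distance $n-k+1$ has at most $q^{nk}$ elements. A set of exactly this size is a \emph{maximum rank-distance} (MRD) code, and $k/n$ is its \emph{rate}. All codes in this paper are $\F_q$-linear. Two codes are \emph{equivalent} if one is mapped onto the other by $M\mapsto AM^{\tau}B$, with $A,B$ invertible and $\tau$ an automorphism of $\F_q$. The classical examples of MRD codes are the generalized Gabidulin codes \cite{De,Ga,KG}.

The \emph{left} and \emph{right idealisers} of $\cC$ are the algebras
\[L(\cC)=\{A\colon A\cC\subseteq\cC\},\qquad R(\cC)=\{B\colon \cC B\subseteq\cC\};\]
see \cite{LN}. For an MRD code they are fields of order at most $q^n$ \cite{LTZ}. We say that $\cC$ has \emph{maximum idealisers} if both have order $q^n$, as happens for generalized Gabidulin codes.

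Csajb\'ok, Marino, Polverino and Zhou \cite{CMPZ} raised the problem of classifying MRD codes with maximum idealisers. They proved that each of them is equivalent to a space of $q$-polynomials
\[\Big\{\sum_{t\in T}c_tX^{q^t}\colon c_t\in\F_{q^n}\Big\},\qquad T\subseteq\Z_n,\quad |T|=k.\]
The sets $T$ that give MRD codes are now called \emph{Moore exponent sets}. The published results on them are of two kinds.
\begin{enumerate}
\item \emph{Small length.} The case $n\leq 9$ is settled in \cite{CMPZ}. Up to equivalence, adjoints and duals, the only codes other than generalized Gabidulin codes come from $T=\{0,1,3\}$, for $n=7$ with $q$ odd and for $n=8$ with $q\equiv 1\pmod 3$.
\item \emph{Small exponents.} The set $\{0,1,3\}$ gives no MRD code for $n\geq 9$ \cite{CMPZ}. Bartoli and Zhou \cite{BZ} proved that, for $q>5$, a Moore exponent set inside $\{0,\ldots,\ell\}$ is an arithmetic progression once $n$ exceeds roughly $13\ell/3$. They also have partial results for $q\leq5$. See \cite{BZZ} for an extension to other linear codes.
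\end{enumerate}
The results of the second kind rest on estimates of Hasse--Weil type for varieties of degree about $q^\ell$. They say nothing about a set which is spread over $\Z_n$, and almost all sets of positive density are of this sort.

Our main result allows arbitrary exponents and an arbitrary ground field.

\begin{theorem}\label{thm:main}
Let $\cC\subseteq\F_q^{n\times n}$ be an MRD code of size $q^{nk}$ with maximum idealisers, and put $h=\min\{k,n-k\}$. Let $p\geq2$ and write $n=mn'$, where every prime factor of $n'$ is at most $p$. If
\[(h-1)\cdot\max\{108p^4,\;3m^{2/3}\}\leq n,\]
then $\cC$ is equivalent to a generalized Gabidulin code.
\end{theorem}

Taking $m=1$ gives the statement in the abstract. Thus, if $n$ runs over the integers composed of a fixed finite set of primes, the classification holds for all rates up to a positive constant which does not depend on $q$. For each $\varepsilon>0$ it holds for $h\leq n^{1-\varepsilon}$ on a set of lengths of positive density.

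Our second result holds for every length and every rate. It extends the treatment of $\{0,1,3\}$ in \cite{CMPZ} to all dimensions.

\begin{theorem}\label{thm:gap}
Let $3\leq k\leq n-3$. The code
\[\{c_0X+c_1X^q+\dots+c_{k-2}X^{q^{k-2}}+c_kX^{q^k}\colon c_i\in\F_{q^n}\}\]
is MRD if and only if either $n=7$ and $q$ is odd, or $n=8$, $k\in\{3,5\}$ and $q\equiv1\pmod 3$.
\end{theorem}

For $q=2$ this is a question from cryptography. Carlet \cite{C1} calls a function on $\F_{2^n}$ \emph{$k$th-order sum-free} if its sum over every $k$-dimensional affine subspace is non-zero. He conjectured that the inverse function has this property for no $k$ with $3\leq k\leq n-3$; see \cite{C2,CH}. Hou and Zhao \cite{HZ} proved the conjecture for composite $n$. We know of no earlier proof covering all primes. Theorem \ref{thm:gap} gives the conjecture for all $n$ (Corollary \ref{cor:carlet}).

We do not obtain the complete classification. When $n$ is prime, Theorem \ref{thm:main} reaches only $h$ of order $n^{1/3}$, and it never reaches rate $1/2$ for large $n$.

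The proofs use no estimate for the number of rational points. To a sparse $q$-polynomial we attach a curve in a two-dimensional torus, and the roots of the polynomial come from a singular point of the curve. We write down the curve first and then recover the polynomial from Hasse's norm theorem. This is an arithmetic form of the classical correspondence between line bundles and determinantal representations \cite{Be}. We took the idea from the spectral curves of dimer models \cite{KO,GK} and from Drinfeld's description of commutative rings of $q$-polynomials \cite{Dr}.

The paper is arranged as follows. Section \ref{sec:pre} fixes the notation and describes how Moore exponent sets behave with respect to subfields. Section \ref{sec:constructions} contains the construction by curves. Theorem \ref{thm:main} is proved in Section \ref{sec:classification}. Theorem \ref{thm:gap} is proved in Section \ref{sec:nonexistence}, which ends with open problems.

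\section{Linearized polynomials and Moore exponent sets}\label{sec:pre}

Put $K=\F_{q^n}$ and let $\sigma$ be any generator of $\Gal(K/\F_q)$. For $T\subseteq\Z_n$ let
\[\cC_T=\Big\{\sum_{t\in T}c_tX^{\sigma^t}\colon c_t\in K\Big\},\qquad
\rho(T)=\max_{0\neq f\in\cC_T}\dim_{\F_q}\ker f,\]
where $q$-polynomials are regarded as $\F_q$-linear maps of $K$. Vanishing on a subspace of dimension $|T|-1$ imposes $|T|-1$ linear conditions on the coefficients, so $\rho(T)\geq|T|-1$. The code $\cC_T$ is MRD precisely when $\rho(T)<|T|$. In that case we call $T$ a \emph{Moore set}. The empty set is also counted as a Moore set.

A \emph{progression} is a set $\{t,t+s,\ldots,t+(k-1)s\}\subseteq\Z_n$ with $\gcd(s,n)=1$. Progressions are Moore sets, and their codes are equivalent to generalized Gabidulin codes. The complement of a progression is a progression. We use the following facts from \cite{CMPZ}, quoted with the numbering of the arXiv version.
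\begin{itemize}
\item An MRD code with maximum idealisers is equivalent to some $\cC_T$ (Theorem 2.2).
\item If $T$ is a Moore set, so are $T+t$, $-T$ and $\Z_n\setminus T$. These correspond to an equivalent code, the adjoint and the Delsarte dual (Sections 2 and 3).
\item If $t\neq t'$ lie in a Moore set $T$, then $\gcd(t-t',n)<|T|$ (Proposition 3.1). In particular, Moore sets with at most two elements are progressions.
\end{itemize}
Changing the generator $\sigma$ multiplies $T$ by a unit. As $\sigma$ is arbitrary, we may always replace $T$ by $uT+t$ with $u$ a unit of $\Z_n$.

\subsection{Links with subfields}
Let $d$ divide $n$. The \emph{rows} of $T$ modulo $d$ are its intersections with the $d$ cosets of $d\Z_n$. A row $R\subseteq t+d\Z_n$ gives the subset $\bar R=(R-t)/d$ of $\Z_{n/d}$. We regard $\bar R$ as a set of exponents for the generator $\sigma^d$ of $\Gal(K/\F_{q^d})$. Kernels of elements of $\cC_R$ are $\F_{q^d}$-subspaces, and
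\begin{equation}\label{eq:row}
\rho(R)=d\,\rho(\bar R).
\end{equation}

\begin{lemma}\label{le:rows}
Let $T$ be a Moore set of size $k$ and let $d\mid n$. Then every row $R$ of $T$ modulo $d$ has $\lfloor k/d\rfloor$ or $\lceil k/d\rceil$ elements, and $\bar R$ is a Moore set for $K/\F_{q^d}$.
\end{lemma}
\begin{proof}
We may assume $0<k<n$. For a non-empty row, \eqref{eq:row} gives $d\rho(\bar R)\leq\rho(T)\leq k-1$. Hence $|R|-1\leq\rho(\bar R)\leq\lceil k/d\rceil-1$. So $|R|\leq\lceil k/d\rceil$, and $\bar R$ is a Moore set if equality holds. Apply this to $\Z_n\setminus T$. We get $|R|\geq\lfloor k/d\rfloor$, and in case of equality the complement of $\bar R$ is a Moore set. Then so is $\bar R$.
\end{proof}

The next lemma removes a Gabidulin factor which is linear over a subfield.

\begin{lemma}\label{le:strip}
Let $D\mid n$, let $|T'|=k'$ and suppose that $T=T'+\{0,D,\ldots,LD\}$ has $k'+LD$ elements, where $k'+L<n/D$. If $T$ is a Moore set, then so is $T'$.
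\end{lemma}
\begin{proof}
Suppose that $0\neq f\in\cC_{T'}$ vanishes on a subspace $U$ of dimension $k'$. Put $F=\F_{q^D}$. Since $k'+1\leq n/D-L$, there is an $F$-subspace $Z$ of $K$ of codimension $L$ which contains $U$ and a vector outside $\ker f$.

Let $Z^\perp$ be its orthogonal space for the trace form of $K/F$. Some element of $\cC_{\{0,D,\ldots,LD\}}$ has kernel exactly $Z^\perp$, and its adjoint has image $Z$. Composing this adjoint with $\sigma^{LD}$ on the right, we obtain $g\in\cC_{\{0,D,\ldots,LD\}}$ with image $Z$. Now $f\circ g$ is a non-zero element of $\cC_T$. It vanishes on $g^{-1}(U)$, which has dimension $k'+LD$ over $\F_q$. This is a contradiction.
\end{proof}

\section{Constructions of polynomials with many roots}\label{sec:constructions}

Let $a\geq1$ and let $\alpha,\beta\in\Z_n$ be such that the $a+2$ elements of
\[\Delta=\{0,\alpha,2\alpha,\ldots,a\alpha,\beta\}\]
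are distinct. A \emph{lift} of $(\alpha,\beta)$ is a non-zero pair $(A,B)\in\Z^2$ with $(A,B)\equiv u(\alpha,\beta)\pmod n$ for some integer $u$. Define the \emph{width}
\[w(a;\alpha,\beta)=\min\big\{\diam\{0,aA,B\}\colon (A,B)\text{ is a lift of }(\alpha,\beta)\big\},\]
where $\diam$ is the largest element minus the smallest. The aim of this section is the following result.

\begin{theorem}\label{thm:triangle}
If $k\leq w(a;\alpha,\beta)$ and $22k^2\leq an$, then $\rho(\Delta)\geq k$.
\end{theorem}

\subsection{From curves to $q$-polynomials}
Until the proof of Theorem \ref{thm:triangle}, we assume that $\alpha$ and $\beta$ generate $\Z_n$. Let $M=\Z^2$ with standard basis $e_1,e_2$. Define $\varphi\colon M\to\Z_n$ by $\varphi(e_1)=\alpha$ and $\varphi(e_2)=\beta$, and put $\Lambda=\ker\varphi$. Let $\Pi$ be the triangle with vertices $0,\,nae_1,\,ne_2\in\Lambda$.

The edges of $\Pi$ have directions $v_1=e_1$, $v_2=e_2$, $v_3=e_2-ae_1$. Their inner normals are
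\[\nu_1(i,j)=j,\qquad\nu_2(i,j)=i,\qquad\nu_3(i,j)=-i-aj.\]
Put $\ell_1=a$, $\ell_2=\ell_3=1$ and $g_i=\gcd(\varphi(v_i),n)$. Then $\nu_i(\Lambda)=g_i\Z$, and the $i$-th edge has lattice length $\ell_ig_i$ with respect to $\Lambda$.

We write elements of the Laurent polynomial ring $\F_q[\Lambda]$ as $P=\sum c_\lambda z^\lambda$. If $P$ has Newton polygon $\Pi$, its coefficients along the $i$-th edge form a polynomial in one variable of degree $\ell_ig_i$, called an \emph{edge polynomial}. We call $P$ \emph{admissible} if its Newton polygon is $\Pi$ and its three edge polynomials are irreducible over $\F_q$. The \emph{identity} is the point of the torus $\operatorname{Spec}\F_q[\Lambda]$ at which all $z^\lambda$ equal $1$.

\begin{proposition}\label{prop:curve}
Let $P\in\F_q[\Lambda]$ be admissible and absolutely irreducible. If the curve $P=0$ has multiplicity $\mu$ at the identity, then $\rho(\Delta)\geq\mu$.
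\end{proposition}
\begin{proof}
Let $\Gamma$ be the smooth projective model of the curve over $\F_q$, let $\gamma$ be its genus and let $E$ be its function field. Then $E_K=E\otimes K$ is a field. The automorphism $\sigma$ acts on $E_K$ and on the divisors of $\Gamma_K$.

The edge polynomials are irreducible, hence separable. So the closure of the curve in the toric surface of $\Pi$ meets the boundary transversally, in one closed point for each edge. Thus $\Gamma$ has exactly three places $\mathfrak p_1,\mathfrak p_2,\mathfrak p_3$ outside the torus, $\deg\mathfrak p_i=\ell_ig_i$, and
\begin{equation}\label{eq:divz}
\dv z^\lambda=\sum_{i=1}^3\frac{\nu_i(\lambda)}{g_i}\,\mathfrak p_i\qquad(\lambda\in\Lambda).
\end{equation}

\emph{Step 1: a cocycle of divisors.} Over $\F_{q^{g_i}}$ the place $\mathfrak p_i$ splits into $g_i$ conjugate places of degree $\ell_i$. Let $\mathfrak b_i$ be one of them, regarded as a divisor of $\Gamma_K$. Choose $m_i\in M$ with $\nu_i(m_i)=1$ and put $\tau_i=\sigma^{\varphi(m_i)}$. As $m_i,v_i$ is a basis of $M$, the element $\varphi(m_i)$ is a unit modulo $g_i$. So $\tau_i$ permutes the conjugates of $\mathfrak b_i$ cyclically. Moreover, for every $m\in M$, the automorphism $\sigma^{\varphi(m)}$ acts on them as $\tau_i^{\nu_i(m)}$.

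Define $B_i(r)$ for $r\in\Z$ by $B_i(0)=0$ and $B_i(r+1)=B_i(r)+\tau_i^r\mathfrak b_i$, and put
\[b(m)=\sum_{i=1}^3B_i(\nu_i(m)).\]
Then $b(m+m')=b(m)+\sigma^{\varphi(m)}b(m')$. By \eqref{eq:divz}, $b(\lambda)=\dv z^\lambda$ for $\lambda\in\Lambda$.

\emph{Step 2: an action of $M$.} Choose a basis $m',m''$ of $M$ with $\varphi(m')=1$ and $\varphi(m'')=0$. The divisor of $z^{nm'}$ is $\sum_{j=0}^{n-1}\sigma^jb(m')$, which is a norm from $\Gamma_K$. The extension $E_K/E$ is unramified, so $z^{nm'}$ is a local norm at every place. By Hasse's norm theorem for cyclic extensions \cite[Chapter XIII]{We}, it is the norm of some $\xi\in E_K$. The commuting operators
\[m'\cdot s=\xi\,\sigma(s),\qquad m''\cdot s=z^{m''}s\]
define an action of $M$ on $E_K$. Each $m$ acts $\sigma^{\varphi(m)}$-semilinearly, and each $\lambda\in\Lambda$ acts as multiplication by $z^\lambda$.

The divisor $\dv\xi-b(m')$ has norm zero. Since the divisor group of $\Gamma_K$ is a permutation module for $\langle\sigma\rangle$, this divisor equals $\sigma D-D$ for some $D$. It follows that
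\begin{equation}\label{eq:action}
\dv(m\cdot s)+D=b(m)+\sigma^{\varphi(m)}(\dv s+D)
\end{equation}
for $m=m',m''$ and all $s\neq0$, and hence for all $m\in M$. We are free to add a divisor of $\Gamma$ to $D$. By F.~K.~Schmidt's theorem \cite[Section 5.1]{St}, $\Gamma$ has divisors of every degree. So we may assume $\deg D=\gamma$.

\emph{Step 3: a linear relation.} For $r\in\Z$ let
\[L_r=\{s\in E_K\colon \dv s+D\geq B_3(-r)\}\cup\{0\}.\]
This is the Riemann--Roch space of a divisor of degree $\gamma+r$. So $L_0\neq0$, and $\dim_KL_r=r+1$ for large $r$. Also $L_{r-1}$ has codimension at most one in $L_r$. Let $x$ and $y$ be the operators given by $e_1$ and $e_2$. The forms $\nu_1,\nu_2$ are non-negative on $e_1$ and $e_2$, so \eqref{eq:action} gives
\[xL_r\subseteq L_{r+1},\qquad yL_r\subseteq L_{r+a}.\]

For $s\neq0$ the elements $s,xs,x^2s,\ldots$ are linearly independent over $K$. Otherwise they would span a finite-dimensional space stable under $x^n$. But $x^n$ is multiplication by $z^{ne_1}$, which is non-constant by \eqref{eq:divz}.

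A non-zero element of $L_{-1}$ would therefore give $r+2$ independent elements of $L_r$ for every $r\geq 0$. Hence $L_{-1}=0$, and $\dim_KL_r\leq r+1$ for $r\geq0$. Fix $0\neq s\in L_0$. Then $s,xs,\ldots,x^rs$ is a basis of $L_r$. Since $ys\in L_a$, there are $c_i\in K$ with
\begin{equation}\label{eq:relation}
ys=\sum_{i=0}^ac_i\,x^is.
\end{equation}

\emph{Step 4: specialization at the identity.} Let $\mathfrak m$ be the divisor of $\Gamma$ cut out by the maximal ideal of the identity. Its degree is the multiplicity $\mu$. Let $N$ be the space of sections of $\cO(D)/\cO(D-\mathfrak m)$, so that $\dim_KN=\mu$.

The divisors $b(m)$ are disjoint from $\mathfrak m$, and $\mathfrak m$ is fixed by $\sigma$. So, by \eqref{eq:action}, $M$ acts on $N$. The subgroup $\Lambda$ acts trivially, because $z^\lambda-1$ vanishes on $\mathfrak m$. By Galois descent we can identify $N$ with $K^\mu$ in such a way that $m$ acts as $\sigma^{\varphi(m)}$ on each coordinate.

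Let $(u_1,\ldots,u_\mu)$ be the image of $s$. By the Riemann--Roch theorem, $L_r$ maps onto $N$ for large $r$. Hence the Galois conjugates of $(u_1,\ldots,u_\mu)$ span $K^\mu$. This means that $u_1,\ldots,u_\mu$ are linearly independent over $\F_q$. By \eqref{eq:relation} they are roots of
\[X^{\sigma^\beta}-\sum_{i=0}^ac_iX^{\sigma^{i\alpha}},\]
which is a non-zero element of $\cC_\Delta$.
\end{proof}

\subsection{Curves with a point of high multiplicity}
Choose a basis of $\Lambda$ and write monomials as $X^iY^j$. In this subsection $X$ and $Y$ are coordinates on the torus. After multiplying by a monomial, we may assume that $i$ ranges over the interval $[0,W]$ on $\Pi$. The \emph{height} of column $i$ is the number of lattice points $(i,j)$ in the interior of $\Pi$.

\begin{lemma}\label{le:columns}
Let $3\leq k\leq W$ and assume the following.
\begin{enumerate}[label=(\alph*)]
\item There are $\min\{k,W-1\}$ consecutive columns of positive height.
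\item For $1\leq r\leq k-1$ there are $k-r$ consecutive columns of height at least $r+1$.
\item Either $\gcd(ag_1,g_2,g_3)=1$, or there are two consecutive columns of height at least $k+1$.
\end{enumerate}
Then there is an admissible, absolutely irreducible $P$ with multiplicity at least $k$ at the identity.
\end{lemma}
\begin{proof}
Write
\[P=\sum_{i=0}^WX^iP_i(Y)=\sum_{r\geq0}Q_r(X)(Y-1)^r.\]
We need $(X-1)^{k-r}\mid Q_r$ for $0\leq r<k$.

First we choose the coefficients on the boundary of $\Pi$. Irreducible polynomials of degree $e$ with prescribed non-zero leading and constant coefficients always exist, because every fibre of the norm map $\F_{q^e}^*\to\F_q^*$ contains an element of degree $e$. Each of $P_0$ and $P_W$ is a single monomial or comes from a vertical edge, and there is at most one vertical edge. By (b), such an edge has length at least two, so its irreducible edge polynomial does not vanish at $1$. We can therefore choose $P_0$ and $P_W$ with $P_0(1)=(-1)^WP_W(1)\neq0$, and then complete the boundary so that $P$ is admissible.

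Next we choose the interior coefficients. If column $i$ has height at least $r+1$, we may add to $P$ any multiple of $X^iY^j(Y-1)^r$ for a suitable $j$. This adds a multiple of $X^i$ to $Q_r$ and leaves $Q_0,\ldots,Q_{r-1}$ unchanged. With $e$ consecutive columns of this kind we can prescribe $Q_r$ modulo $(X-1)^e$.

For $r=0$ and $W>k$, condition (a) lets us arrange $(X-1)^k\mid Q_0$. For $r=0$ and $W=k$, we use columns $1,\ldots,k-1$ to arrange $Q_0=P_k(1)(X-1)^k$. This is possible by the choice of $P_0$ and $P_k$. We then treat $r=1,\ldots,k-1$ in turn, using (b).

It remains to ensure absolute irreducibility. The Newton polygons of the factors of $P$ are Minkowski summands of $\Pi$, so they are homothetic to $\Pi$. If the three edge lengths are coprime, $P$ has no proper factor over any field. In every case $P$ is irreducible over $\F_q$, because its edge polynomials are. Under the second alternative in (c), we arrange in addition that
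\[Q_{k-1}\equiv X-1\pmod{(X-1)^2},\qquad Q_k(1)=0.\]
Then $X-1$ is a simple factor of the tangent cone at the identity. If $P$ were a product of two or more conjugate factors, this rational line would divide the tangent cone of each of them, and it would not be simple.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:triangle}]
Since $|\Delta|\geq3$ we have $\rho(\Delta)\geq2$, so let $k\geq3$. Suppose first that $\alpha,\beta$ generate $\Z_n$.

The linear forms which are integral on $\Lambda$ are the forms $(i,j)\mapsto(Ai+Bj)/n$, where $(A,B)$ is zero or a lift of $(\alpha,\beta)$. So $w=w(a;\alpha,\beta)$ is the lattice width of $\Pi$ with respect to $\Lambda$, and we may choose the basis so that $W=w\geq k$. In these coordinates $\Pi$ has area $an/2$. Its longest vertical chord therefore has length $H=an/W$. A planar convex body of lattice width $W$ has area at least $3W^2/8$ \cite{FM}. Hence
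\[H\geq\sqrt{3an/4}>4k.\]

For $0\leq r\leq k$, the vertical chords of length greater than $r+1$ lie over an interval of length $W(1-(r+1)/H)$. An open interval of length greater than an integer $e$ contains at least $e$ integers. So there are $e$ consecutive columns of height at least $r+1$ whenever
\[W\big(1-(r+1)/H\big)>e.\]
This inequality holds in the following cases:
\begin{itemize}
\item $r=0$ and $e=\min\{k,W-1\}$, since $H>k+1$;
\item $1\leq r<k$ and $e=k-r$, since $H>2k$;
\item $r=k$ and $e=2$, since $W\geq3$ and $H>3(k+1)$.
\end{itemize}
Lemma \ref{le:columns} and Proposition \ref{prop:curve} now give $\rho(\Delta)\geq k$.

Finally, suppose that $g=\gcd(\alpha,\beta,n)>1$. Then $\Delta$ is a single row modulo $g$, and the width of $\bar\Delta$ in $\Z_{n/g}$ is $w/g$. By \eqref{eq:row} it suffices to prove $\rho(\bar\Delta)\geq k'$, where $k'=\lceil k/g\rceil\leq w/g$. This is clear if $k'\leq2$. Otherwise $k\geq g(k'-1)+1\geq\sqrt g\,k'$. So $22k'^2\leq an/g$, and the first case applies to $K/\F_{q^g}$.
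\end{proof}

\section{Classifications}\label{sec:classification}

We prove Theorem \ref{thm:main} by induction along a chain of subfields. Proposition \ref{prop:small} starts the induction, and Proposition \ref{prop:glue} is the inductive step.

\subsection{Sets of small size}
We need the theorem of Balasubramanian and Soundararajan \cite{BS} which settled Graham's gcd conjecture. \emph{Let $S$ be a set of $N\geq2$ positive integers with $\gcd S=1$, such that $x/\gcd(x,y)\leq N$ for all $x,y\in S$. Then $S$ is $\{1,\ldots,N\}$, or $\{L/N,\ldots,L/2,L\}$ with $L=\operatorname{lcm}(1,\ldots,N)$, or $\{2,3,4,6\}$.} The cases $N\leq 4$ of this statement are checked directly.

\begin{proposition}\label{prop:small}
If $n\geq8k^3$, then every Moore set $T\subseteq\Z_n$ of size $k$ is a progression.
\end{proposition}
\begin{proof}
We may assume $k\geq3$, so that $n\geq22k^2$. Apply Theorem \ref{thm:triangle} with $a=1$ to any three distinct elements $t,t',t''$ of $T$. Since $\rho(T)<k$, there are integers $x,x',x''$, not all equal, and a multiplier $u$ such that
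\[x'-x\equiv u(t'-t),\qquad x''-x\equiv u(t''-t)\pmod n,\qquad \diam\{x,x',x''\}<k.\]
Call $(x,x',x'')$ a \emph{model} of $(t,t',t'')$. Its entries are distinct. Indeed, if $x=x'$, then $u$ is a multiple of $n/\gcd(t'-t,n)$, which exceeds $k$, and so $x''=x$ as well.

We first show that the models fit together. Let $(0,A,B)$ and $(0,A',B')$ be models of $(t,t',t'')$ and $(t,t',t''')$, with multipliers $u$ and $u'$. Then
\[(0,AA',BA',AB')\equiv uu'(t'-t)\cdot(0,\,t'-t,\,t''-t,\,t'''-t)\pmod n.\]
Take any three of the four points. Let $(y,y',y'')$ be the corresponding entries on the left, which are not all equal, and let $(x,x',x'')$ be any model of the same three points. The integer
\[(x'-x)(y''-y)-(x''-x)(y'-y)\]
is divisible by $n$ and has absolute value less than $4k^3$, so it is zero. Thus $(x,x',x'')$ is an affine image of $(y,y',y'')$. In the same way, any two models of one triple are affine images of each other.

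Fix distinct $t^*,t^{**}\in T$. Define $r\colon T\to\mathbb Q$ by $r(t^*)=0$, $r(t^{**})=1$ and the requirement that $(0,1,r(t))$ be an affine image of a model of $(t^*,t^{**},t)$. Apply the previous paragraph to the quadruples $(t^*,t^{**},t,t')$, and then to the quadruples $(t^*,t,t',t'')$. We find that every model of every triple is an affine image of the corresponding values of $r$. In particular $r$ is injective. Rescale $r(T)$ to a set $S$ of non-negative integers with $0\in S$ and $\gcd S=1$.

For any three elements of $S$, the diameter divided by the gcd of the differences is at most $k-1$. So the theorem quoted above applies, with $N=k-1$, to the non-zero elements of $S$ and to those of $\max S-S$. Suppose $S=\{0,L/N,\ldots,L/2,L\}$ with $N\geq3$. Then the largest element of $\max S-S$ is twice its smallest positive element. In the three sets of the theorem this ratio is $N$ or $3$, a contradiction. Two cases remain. We write $t_i$ for the element of $T$ corresponding to $i\in S$, and we take models up to translation and sign.

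\emph{Case $S=\{0,\ldots,k-1\}$.} The model of $(t_0,t_1,t_{k-1})$ is $(0,1,k-1)$, so $t_1-t_0$ is a unit. We may assume $t_0=0$ and $t_1=1$. For $i\geq2$, a model of $(t_0,t_1,t_i)$ is $(0,A,iA)$ with $1\leq A\leq(k-1)/i$, and it gives $A(t_i-i)=0$ in $\Z_n$. Hence $t_i=i$ for $i>(k-1)/2$. This settles $k=3$. For $k\geq4$ we get $t_{k-2}=k-2$ and $t_{k-1}=k-1$, and the same argument from the other end gives $t_i=i$ for $i<(k-1)/2$.

If $k=2i+1\geq5$, it remains to determine $t_i$. We know that $2t_i=2i$. The model of $(t_1,t_i,t_{k-1})$ is $(0,i-1,2i-1)$, so $u(t_i-1)=i-1$ and $u(2i-1)=2i-1$ for some $u$. Subtracting twice the first equation from the second gives $u=1$. Hence $t_i=i$, and $T$ is a progression.

\emph{Case $S=\{0,2,3,4,6\}$.} Here $k=5$. The model $(0,3,4)$ of $(t_0,t_3,t_4)$ has a unit as its multiplier, so we may assume $t_0=0$, $t_3=3$, $t_4=4$. The model $(0,1,3)$ of $(t_3,t_4,t_6)$ gives $t_6=6$. A model of $(t_2,t_3,t_4)$ is $(0,A,2A)$ with $A\in\{1,2\}$, and it gives $2t_2=4$. The model $(0,2,3)$ of $(t_0,t_2,t_3)$ gives $3t_2=6$. So $T=\{0,2,3,4,6\}$.

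Now take $a=3$, $\alpha=2$, $\beta=3$. A lift with $\diam\{0,3A,B\}<5$ would satisfy $3A=2B$, and then $|3A|\geq6$. So $w(3;2,3)\geq5$, and Theorem \ref{thm:triangle} gives $\rho(T)\geq5$. This case does not occur.
\end{proof}

\subsection{Passing from the rows to the whole set}

\begin{proposition}\label{prop:glue}
Let $d$ be a prime dividing $n$, and let $T\subseteq\Z_n$ be a Moore set of size $k$ with $108d^4(k-1)\leq n$. Suppose that $\bar R$ is a progression for every row $R$ of $T$ modulo $d$. Then $T$ is a progression.
\end{proposition}
\begin{proof}
We may assume $k\geq3$. If $k\leq3d^2$, then $n\geq12k^2(k-1)\geq8k^3$ and Proposition \ref{prop:small} applies. So let $k>3d^2$. Then $n\geq324d^6$ and $j=\lfloor k/d\rfloor\geq6$.

By Lemma \ref{le:rows}, each row $R$ has $j$ or $j+1$ elements. Its consecutive elements differ by $ds_R$, where $s_R$ is a unit modulo $n/d$. We choose $s_R$ to be a unit modulo $n$.

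\emph{Step 1: the rows have almost the same difference.} Fix a row $R$ and normalize so that $s_R=1$ and $R=\{0,d,2d,\ldots\}$. Put $a=j-1$. Then $k<d(j+1)\leq 7da/5$, so $22k^2\leq an$.

Let $t\in T\setminus R$. By Theorem \ref{thm:triangle}, there is a lift $(A,B)\equiv u(d,t)$ with $\diam\{0,aA,B\}<k$. Here $d\mid A$ and $|A|<2d$. If $A=0$, then $u$ and $B$ are multiples of $n/d>k$, so $B=0$, which is not allowed. After a change of sign we have $A=d$, and hence $u\equiv1\pmod{n/d}$. Therefore
\[t\equiv B\pmod{n/d},\qquad ad-k<B<k.\]

Let $R'$ be another row. We have shown that its elements have representatives modulo $n/d$ in an interval of length $2k-ad<d(j+3)$. Since $n/d>4k$, these representatives form an arithmetic progression of integers. Its difference $\delta$ satisfies $(j-1)|\delta|<d(j+3)$, so $|\delta|<2d$. Undoing the normalization, we have
\[ds_{R'}\equiv\delta s_R\pmod{n/d}.\]
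By symmetry, $ds_R\equiv\delta's_{R'}\pmod{n/d}$ for some $\delta'$ with $|\delta'|<2d$. So $\delta\delta'\equiv d^2\pmod{n/d}$. As $n/d>5d^2$, we get $\delta\delta'=d^2$. Since $d$ is prime and $d^2\geq2d$, this forces $\delta=\pm d$.

Normalize again so that $s_R=1$ for one row. Then $ds_{R'}\equiv\pm d\pmod{n/d}$ for every row $R'$. Put $D=\gcd(d^2,n)$. If $D=d$, the same congruence holds modulo $n$ by the Chinese remainder theorem. If $D=d^2$, we multiply it by $d$. In both cases
\[Ds_{R'}\equiv\pm D\pmod n.\]
A row of $T$ modulo $D$ consists of every $(D/d)$-th element of a row modulo $d$. So each row modulo $D$ has the form $\{t,t+D,t+2D,\ldots\}$. By Lemma \ref{le:rows}, it has $\lfloor k/D\rfloor$ or $\lceil k/D\rceil$ elements, and $\lfloor k/D\rfloor\geq3$.

\emph{Step 2: reduction to a small set.} Put $L=\lfloor k/D\rfloor-2$. Let $T'$ be obtained by deleting the last $L$ elements of each row modulo $D$. Then
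\[T=T'+\{0,D,\ldots,LD\},\qquad 2D\leq k'<3D,\]
where $k'=|T'|=k-LD$. Since $k'+L\leq k<n/D$, Lemma \ref{le:strip} shows that $T'$ is a Moore set. Since $8k'^3<216d^6\leq n$, Proposition \ref{prop:small} shows that $T'$ is a progression, say with difference $s$.

Count the elements $t\in T'$ with $t+D\in T'$. From the rows modulo $D$, there are $k'-D>0$ of them. Write $D\equiv es\pmod n$ with $|e|\leq n/2$. From the progression, the same number is $\max\{0,k'-|e|\}$. So $|e|=D$. Replacing $s$ by $-s$ if necessary, we have $D\equiv Ds\pmod n$. Hence $T=T'+\{0,Ds,\ldots,LDs\}$. As $k'\geq D$, this is a progression with difference $s$.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:main}}
The code is equivalent to $\cC_T$ for a Moore set $T$. Passing to the complement if necessary, we may assume $|T|=h$. Put $c=\max\{108p^4,3m^{2/3}\}$. We prove by induction on $n'$, for all $q$ at once, that every Moore set $T\subseteq\Z_{mn'}$ with $c(|T|-1)\leq mn'$ is a progression. We may assume $h\geq3$.

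If $n'=1$, then $3n^{2/3}(h-1)\leq n$. So $n\geq27(h-1)^3\geq8h^3$, and Proposition \ref{prop:small} applies.

Otherwise let $d\leq p$ be a prime factor of $n'$, and let $R$ be a row of $T$ modulo $d$. By Lemma \ref{le:rows}, $\bar R$ is a Moore set for $K/\F_{q^d}$, and
\[c(|R|-1)\leq c(\lceil h/d\rceil-1)\leq c(h-1)/d\leq n/d.\]
By induction, $\bar R$ is a progression. Proposition \ref{prop:glue} now shows that $T$ is a progression.\qed

\section{Nonexistence result}\label{sec:nonexistence}

\subsection{Proof of Theorem \ref{thm:gap}}
Take $\sigma\colon x\mapsto x^q$ and put $T_k=\{0,1,\ldots,k-2,k\}$. The complement of $T_k$ in $\Z_n$ is $n-1-T_{n-k}$. So we may assume $k\leq n/2$.

Several cases are immediate or known.
\begin{itemize}
\item If $n=2k$, then $\gcd(k,n)=k$, so $T_k$ is not a Moore set.
\item If $n$ and $k$ are even, the rows modulo $2$ have $k/2+1$ and $k/2-1$ elements. By Lemma \ref{le:rows}, $T_k$ is not a Moore set.
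\item The case $k=3$, $n\geq7$ is \cite[Theorems 3.3, 3.5 and 4.1]{CMPZ}. It gives the exceptions in the statement.
\item For $n=9$, the set $T_4$ is not a Moore set by \cite[Section 3.3]{CMPZ}.
\end{itemize}
Thus we may assume that $n>2k$, that $n$ and $k$ are not both even, and that either $k\geq5$, or $k=4$ and $n\geq11$.

Apply Section \ref{sec:constructions} with $a=k-2$, $\alpha=1$, $\beta=k$. In the basis $ne_1,\ e_2-ke_1$ of $\Lambda$, the triangle $\Pi$ has vertices $(0,0)$, $(k-2,0)$ and $(k,n)$. So $W=k$. The edge lengths are $k-2$, $\gcd(k,n)$ and $\gcd(2,n)$. They are coprime, which is condition (c) of Lemma \ref{le:columns}.

For $1\leq i\leq k-2$, the interior points of column $i$ are given by $0<j<ni/k$. So this column has height at least $2i$. The interior points of column $k-1$ are given by $n/2<j<n(k-1)/k$, an interval of length $n(k-2)/(2k)$. This length exceeds $3$ if $k\geq5$, or if $k=4$ and $n\geq13$. For $k=4$ and $n=11$ the interval contains $6$, $7$ and $8$. So column $k-1$ always has height at least $3$.

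Condition (a) of Lemma \ref{le:columns} follows. For condition (b) we use
\begin{itemize}
\item columns $1,\ldots,k-1$ when $r=1$;
\item columns $2,\ldots,k-1$ when $r=2$;
\item columns $r-1,\ldots,k-2$ when $r\geq3$, noting that $2(r-1)\geq r+1$.
\end{itemize}
By Lemma \ref{le:columns} and Proposition \ref{prop:curve}, $\rho(T_k)\geq k$. Hence $T_k$ is not a Moore set.\qed

\begin{corollary}\label{cor:carlet}
If $3\leq k\leq n-3$, there is a $k$-dimensional $\F_2$-subspace $U$ of $\F_{2^n}$ with $\sum_{0\neq u\in U}u^{-1}=0$. Hence the inverse function is not $k$th-order sum-free.
\end{corollary}
\begin{proof}
The exceptions in Theorem \ref{thm:gap} do not occur for $q=2$. So $k-T_k=\{0,2,3,\ldots,k\}$ is not a Moore set. Thus there is a $k$-dimensional subspace $U$ which is annihilated by a non-zero polynomial with these exponents. By comparing degrees, this polynomial is a scalar multiple of
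\[\prod_{u\in U}(X-u)=b_0X+b_1X^2+\cdots,\]
so $b_1=0$. The sum in question equals $b_1/b_0$.
\end{proof}

\subsection{Further results and open problems}
The curves of Section \ref{sec:constructions} also explain the congruence that occurs for $n=8$.

\begin{remark}
Let $n=8$ and $\Delta=\{0,1,3\}$, with the coordinates used in the proof of Theorem \ref{thm:gap}. The polynomial
\[P=-1+X(1-4Y+6Y^2)+X^2(Y^4-4Y^5)+X^3Y^8\]
has Newton polygon $\Pi$ and a triple point at the identity. Two of its edge polynomials are linear, and the third is $1+Z+Z^2$. So $P$ is admissible exactly when $q\equiv2\pmod3$. The MRD codes of \cite{CMPZ} occur exactly when this edge polynomial has two distinct roots in $\F_q$.
\end{remark}

Theorem \ref{thm:triangle} also produces subspace polynomials with long gaps.

\begin{corollary}\label{cor:lacunary}
Let $1\leq a\leq k-2$ and $22k^2\leq an$. Then some polynomial
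\[X^{q^k}+c_aX^{q^a}+\dots+c_1X^q+c_0X\in\F_{q^n}[X]\]
has $q^k$ distinct roots in $\F_{q^n}$.
\end{corollary}
\begin{proof}
Suppose that a lift $(A,B)$ of $(1,k)$ has $\diam\{0,aA,B\}<k$. Then $|kA-B|<k^2/a+k<n$. So $B=kA\neq0$ and $|B|\geq k$, a contradiction. Hence $w(a;1,k)\geq k$, and Theorem \ref{thm:triangle} gives a non-zero polynomial with these exponents and $q^k$ roots. Its degree must be $q^k$.
\end{proof}

For $a=1$ the order $k^2$ is best possible. By \cite{MM}, there is no such trinomial when $n\leq k(k-1)$ and $k\nmid n$.

We end with the two cases which mark the limits of our method. The induction in Section \ref{sec:classification} needs subfields, so it gains nothing for prime lengths.

\begin{question}
Is there a constant $c>0$ such that, for every $q$ and every prime $n$, all Moore sets in $\Z_n$ of size at most $cn$ are progressions?
\end{question}

In the second case the hypothesis $22k^2\leq an$ of Theorem \ref{thm:triangle} cannot be met, even if both rows modulo $2$ are known to be progressions.

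\begin{question}
Let $n$ be a power of $2$. Is every Moore set in $\Z_n$ of size $n/2$ a progression?
\end{question}

\begin{thebibliography}{99}

\bibitem{BS} R.~Balasubramanian and K.~Soundararajan, \emph{On a conjecture of R.~L.~Graham}, Acta Arith. 75 (1996), 1--38.

\bibitem{BZ} D.~Bartoli and Y.~Zhou, \emph{Asymptotics of Moore exponent sets}, J. Combin. Theory Ser. A 175 (2020); arXiv:1907.11100.

\bibitem{BZZ} D.~Bartoli, G.~Zini and F.~Zullo, \emph{Linear maximum rank distance codes of exceptional type}, IEEE Trans. Inform. Theory 69 (2023); arXiv:2110.08102.

\bibitem{Be} A.~Beauville, \emph{Determinantal hypersurfaces}, Michigan Math. J. 48 (2000), 39--64.

\bibitem{C1} C.~Carlet, \emph{Two generalizations of almost perfect nonlinearity}, J. Cryptology 38 (2025).

\bibitem{C2} C.~Carlet, \emph{On the vector subspaces of $\F_{2^n}$ over which the multiplicative inverse function sums to zero}, Des. Codes Cryptogr. 93 (2025).

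\bibitem{CH} C.~Carlet and X.~Hou, \emph{More on the sum-freedom of the multiplicative inverse function}, preprint, 2024.

\bibitem{CMPZ} B.~Csajb\'ok, G.~Marino, O.~Polverino and Y.~Zhou, \emph{MRD codes with maximum idealizers}, Discrete Math. 343 (2020), 111985; arXiv:1807.08774.

\bibitem{De} P.~Delsarte, \emph{Bilinear forms over a finite field, with applications to coding theory}, J. Combin. Theory Ser. A 25 (1978), 226--241.

\bibitem{Dr} V.~G.~Drinfeld, \emph{Commutative subrings of certain noncommutative rings}, Funct. Anal. Appl. 11 (1977), 9--12.

\bibitem{FM} L.~Fejes T\'oth and E.~Makai Jr., \emph{On the thinnest non-separable lattice of convex plates}, Studia Sci. Math. Hungar. 9 (1974), 191--193.

\bibitem{Ga} E.~M.~Gabidulin, \emph{Theory of codes with maximum rank distance}, Probl. Inf. Transm. 21 (1985), 1--12.

\bibitem{GK} A.~B.~Goncharov and R.~Kenyon, \emph{Dimers and cluster integrable systems}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) 46 (2013), 747--813.

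\bibitem{HZ} X.~Hou and S.~Zhao, \emph{On a conjecture about the sum-freedom of the binary multiplicative inverse function}, preprint, 2025.

\bibitem{KO} R.~Kenyon and A.~Okounkov, \emph{Planar dimers and Harnack curves}, Duke Math. J. 131 (2006), 499--524.

\bibitem{KG} A.~Kshevetskiy and E.~M.~Gabidulin, \emph{The new construction of rank codes}, Proc. IEEE Int. Symp. Inform. Theory (2005), 2105--2108.

\bibitem{LN} D.~Liebhold and G.~Nebe, \emph{Automorphism groups of Gabidulin-like codes}, Arch. Math. 107 (2016), 355--366.

\bibitem{LTZ} G.~Lunardon, R.~Trombetti and Y.~Zhou, \emph{On kernels and nuclei of rank metric codes}, J. Algebraic Combin. 46 (2017), 313--340.

\bibitem{MM} G.~McGuire and D.~Mueller, \emph{Some results on linearized trinomials that split completely}, in: Finite Fields and their Applications, De Gruyter, 2020.

\bibitem{St} H.~Stichtenoth, \emph{Algebraic Function Fields and Codes}, 2nd ed., Springer, 2009.

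\bibitem{We} A.~Weil, \emph{Basic Number Theory}, 3rd ed., Springer, 1974.

\end{thebibliography}

\end{document}
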